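\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
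\newcommand{\f}{\mathbf{f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Coi}{C_0^\infty}
\newcommand{\Lw}{L^p_\omega}
\newcommand{\wc}{\langle\omega\rangle_p}

\title{Convolution kernels for the divergence equation\\
and the interior regularity of the $p$-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bogovski-type estimate for difference
quotients due to K\v repela and R\r u\v zi\v cka. Our right inverse of
the divergence consists of finitely many localized convolutions and a
smoothing operator, so no singular integrals with variable kernels are
needed. The Orlicz estimate is obtained as originally stated. The
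weighted estimate is obtained with a larger domain of integration, and
we show that its original form is false. We also prove their interior
regularity theorem for the $p$-Stokes system by means of one explicit
solenoidal test function. This proof uses neither the pressure, nor the
divergence equation, nor the Korn inequality.
\end{abstract}

\section{Introduction}

Slow steady motions of a shear thinning fluid in a bounded domain
$\Omega\subset\R^n$, $n\ge2$, are described by the $p$-Stokes system
\begin{equation}\label{eq:system}
\begin{aligned}
-\divo\bS(\bD\bu)+\nabla\pi&=\f &&\text{in }\Omega,\\
\divo\bu&=0 &&\text{in }\Omega,\\
\bu&=\mathbf 0 &&\text{on }\partial\Omega
\end{aligned}
\end{equation}
for the velocity $\bu$ and the pressure $\pi$. Here $\f$ is a given
force and $\bD\bu:=\frac12(\nabla\bu+\nabla\bu^\top)$. The model for
the stress is $\bS(\bP)=(\delta+|\bP|)^{p-2}\bP$ with $1<p\le2$ and
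$\delta\ge0$. It is classical that
$(\delta+|\bD\bu|)^{(p-2)/2}\bD\bu$ belongs to
$W^{1,2}_{\mathrm{loc}}(\Omega)$; see \cite{FS,BR}, and
\cite{Cav,CGPS} for recent related results. The usual proof by
difference quotients requires an estimate of the pressure and the Korn
inequality.

K\v repela and R\r u\v zi\v cka \cite{KR} eliminated the pressure by
correcting the test function with the Bogovski operator \cite{Bog}. To
this end they estimated difference quotients of the gradient of the
Bogovski solution in weighted and in Orlicz spaces
\cite[Theorem~4.1, Corollary~4.5]{KR}, and then deduced the regularity
theorem \cite[Theorem~5.2]{KR}. Since the Bogovski kernel is not
translation invariant, their argument needs a theory of singular
integrals with variable kernels on domains, together with uniform
bounds for several families of such kernels. We give simpler proofs of
the estimates and of the regularity theorem.

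For the divergence equation we change the operator. A partition of
unity allows us to freeze the base point of the Bogovski kernel, and
the error is removed by an explicit smooth kernel. The singular part
then consists of convolutions, which commute with difference quotients.
From harmonic analysis we use only the weighted bound for convolution
singular integrals on $\R^n$ and, for Orlicz spaces, extrapolation.
Both are also used in \cite{KR}. The result on domains
\cite[Theorem~3.4]{KR} is not needed, and we do not reprove it.

One statement has to be corrected. In \cite[Theorem~4.1(iii)]{KR} the
weighted norm of the difference quotients of the datum is taken over
the cube only. We do not prove this version, because no solution
operator satisfies it (Proposition~\ref{prop:false}). In
Theorem~\ref{thm:div} the norm is taken over the cube and its
translate. All other assertions of the three results quoted above are
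proved in full.

For the regularity theorem we need no correction of the test function
at all. We write a nonlocal Laplacian of $\bu$ as $\Delta\bU$, where
$\bU$ is a local average of $\bu$, and test with
$\curl(\xi^2\curl\bU)$ for a cut-off function $\xi$. All error terms
are then estimated pointwise. This argument is independent of the first
one and involves no singular integrals.

Several ingredients come from earlier work. Translation invariant
kernels for the divergence which are supported in cones appear in
\cite{OT}, and their localization by a partition of unity is familiar
from the Calder\'on extension theorem. The construction of solution
operators by averaging over curves is developed in \cite{IMOT}; our
curves are broken lines. The Fourier transform of the Bogovski kernel
was used in \cite{CM,Dur}. For Sobolev and weighted estimates of the
Bogovski operator see \cite{Galdi,DRS}. Test functions of the form
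$\curl(\xi^2\,\cdot\,)$ are a known means of avoiding the pressure
(cf.~\cite{KMS,JK}), and averaged difference quotients go back at least
to \cite{BBM}. The absorption step in Section~\ref{sec:reg} is a
pointwise counterpart of \cite[Lemma~3.11]{BR}. We are not aware of an
earlier use of the operator \eqref{eq:B} or of the test function
\eqref{eq:w}.

\section{Preliminaries}

\subsection{Notation}

Cubes are open and have sides parallel to the axes. The side length of
a cube $Q$ is $\ell(Q)$, and $\alpha Q$ is the concentric cube with
side length $\alpha\ell(Q)$. Functions given on $Q$ or on $\Omega$ are
extended by zero. The letter $c$ denotes constants which may vary from
line to line.

Let $1<p<\infty$ and $p'=p/(p-1)$. A weight $\omega$ belongs to $A_p$ if
\[
[\omega]_{A_p}:=\sup_{B}\ \frac1{|B|}\int_B\omega\dd\x\
\Big(\frac1{|B|}\int_B\omega^{1-p'}\dd\x\Big)^{p-1}<\infty,
\]
where $B$ runs over all balls. This quantity is at least $1$ and is
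invariant under translations and dilations. We abbreviate
\[
\wc:=[\omega]_{A_p}^{\max\{1,\,1/(p-1)\}},\qquad
\|g\|_{p,\omega}:=\Big(\int_{\R^n}|g|^p\omega\dd\x\Big)^{1/p}.
\]
The corresponding Lebesgue spaces are denoted by $\Lw$. The H\"older
inequality on a ball circumscribed about a cube $Q$ gives
\begin{equation}\label{eq:avg}
\Big\|\frac{\chi_Q}{|Q|}\int_Q|g|\dd\y\Big\|_{p,\omega}
\le c(n,p)\,[\omega]_{A_p}^{1/p}\,\|g\|_{p,\omega}.
\end{equation}
In particular, $\Lw(Q)$ embeds into $L^1(Q)$. We write
$W^{1,p}_{\omega,0}(Q)\subset W^{1,1}_0(Q)$ for the completion of
$\Coi(Q)$ in the norm $\|\nabla\cdot\|_{p,\omega}$.

The conjugate of an $N$-function $\psi$ is $\psi^*$, and
$\Delta_2(\psi):=\sup_{t>0}\psi(2t)/\psi(t)$. The Orlicz and
Sobolev--Orlicz spaces are $L^\psi$ and $W^{1,\psi}_0$. The spaces
$C^\infty_{0,0}(Q)$ and $L^\psi_0(Q)$ consist of the functions in
$\Coi(Q)$ and $L^\psi(Q)$ with mean value zero.

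\subsection{Difference quotient}

For $\h\in\R^n\setminus\{\mathbf0\}$ we set
\[
d_\h g(\x):=\frac{g(\x+\h)-g(\x)}{|\h|}.
\]
The quotients $d^\pm_{h,k}$ of \cite{KR} correspond to
$\h=\pm h\be^k$, where $h>0$ and $\be^k$ is the $k$-th coordinate
vector. The operator $d_\h$ commutes with derivatives and convolutions,
and
\begin{equation}\label{eq:prod}
d_\h(\eta g)=\eta(\cdot+\h)\,d_\h g+g\,d_\h\eta .
\end{equation}

\subsection{$(p,\delta)$-structure}

Let $1<p\le2$, $\delta\ge0$ and
$\varphi(t):=\int_0^t(\delta+s)^{p-2}s\dd s$. For $s,t\ge0$ and
$\eps>0$ we have the elementary inequalities
\begin{equation}\label{eq:phi}
\begin{gathered}
\varphi(2t)\le4\varphi(t),\qquad
\varphi(t)\le(\delta+t)^{p-2}t^2,\qquad
\varphi^*(\varphi'(t))\le4\varphi(t),\\
st\le\eps\,\varphi(t)+c(\eps,p)\,\varphi^*(s).
\end{gathered}
\end{equation}

Let $\bS$ be a continuous map of the symmetric $n\times n$ matrices
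into themselves, of class $C^1$ away from $\mathbf0$, with
$\bS(\mathbf0)=\mathbf0$. It has a \emph{$(p,\delta)$-structure} if
there are $\gamma_0,\gamma_1>0$ such that
\[
\sum_{i,j,k,l}\partial_{kl}S_{ij}(\bP)X_{ij}X_{kl}
\ge\gamma_0\,\varphi''(|\bP|)\,|\mathbf X|^2,\qquad
|\partial_{kl}S_{ij}(\bP)|\le\gamma_1\,\varphi''(|\bP|)
\]
for all symmetric $\bP\ne\mathbf0$ and $\mathbf X$. The numbers
$\gamma_0,\gamma_1,p$ are its \emph{characteristics}. Put
$\bF(\bP):=(\delta+|\bP|)^{(p-2)/2}\bP$. We use the standard algebraic
relations (see \cite[Lemma~3]{DE} and \cite{RD})
\begin{equation}\label{eq:S}
\begin{gathered}
(\bS(\bP)-\bS(\bP'))\cdot(\bP-\bP')\sim|\bF(\bP)-\bF(\bP')|^2
\sim(\delta+|\bP|+|\bP'|)^{p-2}|\bP-\bP'|^2,\\
|\bS(\bP)|\le c\,\varphi'(|\bP|).
\end{gathered}
\end{equation}
Here $\sim$ denotes two-sided bounds, and the constants depend only on
$n$ and the characteristics.

\section{Calder\'on--Zygmund estimates}

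We quote two results on the whole space. The first is the extrapolation
theorem \cite[Theorem~4.15]{CMP}.

\begin{thm}\label{thm:extra}
Let $\mathcal F$ be a family of pairs of nonnegative, bounded,
compactly supported measurable functions. Assume that
$\|g_1\|_{2,\omega}\le C([\omega]_{A_2})\|g_2\|_{2,\omega}$ for all
$(g_1,g_2)\in\mathcal F$ and $\omega\in A_2$, where $C$ is
nondecreasing. If $\psi$ is an $N$-function with
$\Delta_2(\psi),\Delta_2(\psi^*)<\infty$, then there is $C_\psi$ such
that
\[
\int_{\R^n}\psi(g_1)\dd\x\le C_\psi\int_{\R^n}\psi(g_2)\dd\x
\qquad\text{for all }(g_1,g_2)\in\mathcal F.
\]
\end{thm}

The second is the Coifman--Fefferman theorem
\cite[Theorem~7.4.6]{Gra}. Any constant which is nondecreasing in
$[\omega]_{A_p}$ would serve our purpose. For definiteness we use the
one from \cite{Hyt}.

\begin{thm}\label{thm:CZ}
Let $T$ be a bounded linear operator on $L^2(\R^n)$. Assume that
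$Tg(\x)=\int k(\x-\y)g(\y)\dd\y$ for $g\in\Coi(\R^n)$ and
$\x\notin\supp g$, where $k\in C^1(\R^n\setminus\{\mathbf0\})$
satisfies $|k(\z)|+|\z||\nabla k(\z)|\le c|\z|^{-n}$. Then
\[
\|Tg\|_{p,\omega}\le c(T,p)\,\wc\,\|g\|_{p,\omega}
\]
for all $1<p<\infty$, $\omega\in A_p$ and $g\in\Coi(\R^n)$.
\end{thm}

We apply it to one type of kernel only.

\begin{lem}\label{lem:E}
Let $\theta\in\Coi(\R^n)$ with $\int\theta\dd\x=1$, and put
\[
\boldsymbol\Theta(\z):=\theta(\z)\z,\qquad
\bE(\z):=\int_0^1t^{-n}\boldsymbol\Theta(\z/t)\dd t .
\]
Then $\bE\in L^1(\R^n)$, and the following assertions hold.
\begin{itemize}
\item[\rm(i)] If $g\in\Coi(\R^n)$, then $\divo(\bE*g)=g-\theta*g$. The
support of $\bE*g$ lies in the union of the segments $[\y,\y+\z]$ with
$\y\in\supp g$ and $\z\in\supp\theta$.
\item[\rm(ii)] If $\omega\in A_p$ and $g\in\Lw(\R^n)$ has compact
support, then
\[
\|\nabla(\bE*g)\|_{p,\omega}\le c(\theta,p)\,\wc\,\|g\|_{p,\omega}.
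\]
\end{itemize}
\end{lem}

\begin{proof}
Clearly $\|\bE\|_1\le\|\boldsymbol\Theta\|_1$, and
\[
\bE*g(\x)=\int_{\R^n}\theta(\z)\int_0^1\z\,g(\x-t\z)\dd t\dd\z .
\]
Since $\z\cdot\nabla g(\x-t\z)=-\partial_t[g(\x-t\z)]$, this gives (i).

Let $\theta$ be supported in $\{|\z|\le r\}$. For $j=1,2$ and
$\z\neq\mathbf0$ we have
\[
|\nabla^j\bE(\z)|\le c\int_{|\z|/r}^\infty t^{-n-j}\dd t
=c\,|\z|^{1-n-j},\qquad
|\widehat\bE(\z)|\le\int_0^\infty|\widehat{\boldsymbol\Theta}(t\z)|\dd t
\le\frac{c}{|\z|},
\]
because $\widehat{\boldsymbol\Theta}$ decays rapidly. By the second
bound, $g\mapsto\nabla(\bE*g)$ is bounded on $L^2$. By the first, its
components satisfy the kernel condition of Theorem~\ref{thm:CZ}. This
proves (ii) for $g\in\Coi(\R^n)$. A general $g$ is the limit in $\Lw$,
and hence in $L^1$, of smooth functions supported in a fixed cube, so
(ii) follows.
\end{proof}

\section{Divergence equation}

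\begin{thm}\label{thm:div}
For every cube $Q\subset\R^n$ there is a bounded linear operator
$\B\colon L^1(Q)\to L^1(Q)$ which maps $\Coi(Q)$ into $\Coi(Q)$ and has
the following properties for all $1<p<\infty$ and $\omega\in A_p$.
\begin{itemize}
\item[\rm(i)] If $f\in L^1(Q)$ and $\int_Qf\dd\x=0$, then
$\divo\B f=f$ in the sense of distributions.
\item[\rm(ii)] If $f\in\Lw(Q)$, then $\B f\in W^{1,p}_{\omega,0}(Q)$ and
\begin{equation}\label{eq:grad}
\|\nabla\B f\|_{p,\omega}\le c\,\wc\,\|f\|_{p,\omega}.
\end{equation}
\item[\rm(iii)] If $f\in\Lw(Q)$ and $\h\ne\mathbf0$, then
\begin{equation}\label{eq:diff}
\|d_\h\nabla\B f\|_{p,\omega}\le c\,\wc\,
\Big\||d_\h f|+\frac{|f|}{\ell(Q)}\Big\|_{p,\omega}.
\end{equation}
\end{itemize}
The constant $c$ depends only on $n$ and $p$.
\end{thm}

Both norms in \eqref{eq:diff} are taken over $\R^n$ or, equivalently,
over $Q\cup(Q-\h)$.

\begin{cor}\label{cor:orlicz}
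Let $\psi$ be an $N$-function with
$\Delta_2(\psi),\Delta_2(\psi^*)<\infty$. Then $\B$ maps $L^\psi_0(Q)$
into $W^{1,\psi}_0(Q)$. For all $f\in L^\psi_0(Q)$ and $\h\ne\mathbf0$
we have $\divo\B f=f$ and
\begin{align*}
\int_Q\psi(|\nabla\B f|)\dd\x&\le C_\psi\int_Q\psi(|f|)\dd\x,\\
\int_{\R^n}\psi(|d_\h\nabla\B f|)\dd\x&\le C_\psi\int_Q
\psi\Big(|d_\h f|+|d_{-\h}f|+\frac{|f|}{\ell(Q)}\Big)\dd\x,
\end{align*}
where $C_\psi$ does not depend on $Q$, $\h$ or $f$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
It suffices to consider $Q=(-1,1)^n$. For the cube $\x_0+\lambda Q$ one
takes the field
$\x_0+\lambda\x\mapsto\lambda\,\B[f(\x_0+\lambda\,\cdot)](\x)$ and uses
the invariance of $[\omega]_{A_p}$.

Fix $\varrho\in\Coi(\frac12Q)$ with $\int\varrho\dd\x=1$. Fix finitely
many points $\ba$ and functions $\eta_\ba\in\Coi(\ba+\frac12Q)$ with
$\sum_\ba\eta_\ba=1$ on $Q$. Let $\bE_\ba$ be the kernel of
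Lemma~\ref{lem:E} for $\theta=\varrho(\cdot+\ba)$. Writing
$f_\ba:=\eta_\ba f$, we define
\begin{equation}\label{eq:B}
\begin{aligned}
\B f&:=\sum_\ba\bE_\ba*f_\ba+\cR f,\\
\cR f(\x)&:=\sum_\ba\int_Qf_\ba(\y)\,(\ba-\y)
\int_0^1\varrho\big(\x-t(\y-\ba)\big)\dd t\dd\y .
\end{aligned}
\end{equation}
The operator $\B$ is bounded from $L^1(Q)$ to $L^1(\R^n)$. The kernel of
$\cR$ is smooth, so
\begin{equation}\label{eq:R}
\|\nabla\cR f\|_\infty+\|\nabla^2\cR f\|_\infty\le c\,\|f\|_1 .
\end{equation}

Let $f\in\Coi(Q)$. For $\y\in\supp f_\ba$ and $\bb\in\supp\varrho$, the
point $\y':=\bb+(\y-\ba)$ lies in $\frac12Q+\frac12Q=Q$. The
convolutions in \eqref{eq:B} are supported on the segments $[\y,\y']$,
and $\cR f$ is supported on the segments $[\y',\bb]$. These segments
fill a compact subset of the convex set $Q$. Hence $\B f\in\Coi(Q)$. By
density, $\B f$ and $\cR f$ vanish outside $Q$ for every $f\in L^1(Q)$.

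(i) For $f\in\Coi(Q)$, Lemma~\ref{lem:E}(i) and the identity
\[
\divo_\x\big[(\ba-\y)\varrho(\x-t(\y-\ba))\big]
=\partial_t\big[\varrho(\x-t(\y-\ba))\big]
\]
give
\[
\divo\sum_\ba\bE_\ba*f_\ba=f-\sum_\ba\varrho(\cdot+\ba)*f_\ba,\qquad
\divo\cR f=\sum_\ba\varrho(\cdot+\ba)*f_\ba-\varrho\int_Qf\dd\y .
\]
Thus $\divo\B f=f-\varrho\int_Qf\dd\y$. By density this holds for all
$f\in L^1(Q)$.

(ii) Apply Lemma~\ref{lem:E}(ii) to each $f_\ba$, and apply
\eqref{eq:avg} to the bound $|\nabla\cR f|\le c\chi_Q\int_Q|f|\dd\y$.
This gives \eqref{eq:grad}. Since $\Coi(Q)$ is dense in $\Lw(Q)$, it
follows that $\B f\in W^{1,p}_{\omega,0}(Q)$.

(iii) Put $g:=|d_\h f|+|f|$. We may assume that
$\|g\|_{p,\omega}<\infty$. By \eqref{eq:prod} we have
$|d_\h f_\ba|\le cg$, so Lemma~\ref{lem:E}(ii) yields
\[
\|d_\h\nabla(\bE_\ba*f_\ba)\|_{p,\omega}
=\|\nabla(\bE_\ba*d_\h f_\ba)\|_{p,\omega}\le c\,\wc\,\|g\|_{p,\omega}.
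\]
For the smooth part we use \eqref{eq:R} together with $|f|\le g$ and
$|f(\cdot+\h)|\le(1+|\h|)g$. They give
\[
|d_\h\nabla\cR f|\le\frac{c\,\|f\|_1}{1+|\h|}\,(\chi_Q+\chi_{Q-\h})
\le c\,\chi_Q\int_Qg\dd\y+c\,\chi_{Q-\h}\int_{Q-\h}g\dd\y .
\]
Now \eqref{eq:avg} for the cubes $Q$ and $Q-\h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orlicz}]
Apply Theorem~\ref{thm:extra} to the family of all pairs
\[
\big(|\nabla\B f|,\,|f|\big),\qquad
\big(|d_\h\nabla\B f|,\ |d_\h f|+|f|/\ell(Q)\big),
\]
where $Q$ is any cube, $f\in\Coi(Q)$ and $\h\ne\mathbf0$. The space
$\Coi(Q)$ is dense in $L^\psi(Q)$, and $d_\h$ is continuous on
$L^\psi(\R^n)$. Hence the resulting modular inequalities on $\R^n$
extend to all $f\in L^\psi(Q)$. By the Poincar\'e inequality, the same
approximation shows that $\B f\in W^{1,\psi}_0(Q)$. Finally, if
$\x\notin Q$, then $f(\x)=0$, and $d_\h f(\x)=-d_{-\h}f(\x+\h)$
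vanishes unless $\x+\h\in Q$. Therefore
\[
\int_{\R^n\setminus Q}\psi\big(|d_\h f|+|f|/\ell(Q)\big)\dd\x
\le\int_Q\psi(|d_{-\h}f|)\dd\x . \qedhere
\]
\end{proof}

\begin{rem}
In place of \eqref{eq:diff}, \cite[Theorem~4.1(iii)]{KR} asserts that
\begin{equation}\label{eq:printed}
\int_Q|d^\pm_{h,k}\nabla\B f|^p\omega\dd\x\le C([\omega]_{A_p})
\int_Q\Big(|d^+_{h,k}f|+|d^-_{h,k}f|+\frac{|f|}{\ell(Q)}\Big)^p\omega\dd\x
\end{equation}
for all $h>0$, with a nondecreasing function $C$. This follows from
\eqref{eq:diff} if $h<\dist(\supp f,\partial Q)$. By the last step of
the preceding proof, it also follows if $\omega(\cdot+h\be^k)=\omega$,
in particular if $\omega=1$. For a general weight that step fails,
since the change of variables also translates $\omega$. The same step
occurs in \cite{KR} in the passage from $Q\cup(Q-h\be^k)$ to $Q$. The
next proposition, which is not used elsewhere, shows that no other
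argument can replace it.
\end{rem}

\begin{prop}\label{prop:false}
Let $n\ge2$, $1<p<\infty$ and $Q=(-1,1)^n$. There is no map
$\B\colon C^\infty_{0,0}(Q)\to W^{1,\infty}_0(Q)$, linear or not, which
satisfies $\divo\B f=f$, \eqref{eq:grad} and \eqref{eq:printed} for all
$f$, $h$, $k$, both signs and all $\omega\in A_p$, with constants
bounded by a nondecreasing function of $[\omega]_{A_p}$.
\end{prop}

\begin{proof}
Suppose that $\B$ is such a map. Fix $\beta\in\Coi(Q)$ with
$\int\beta\dd\x=1$. For $0<\eps<\frac12$ put
\[
f:=\beta(\cdot/\eps)-\eps^n\beta,\qquad \bv:=\B f,\qquad h:=1+\eps .
\]
All constants below are independent of $\eps$. Let $\h$ be one of the
vectors $\pm h\be^k$, and let $\omega(\x):=|\x+\h|^{-1}$. This is a
translate of a fixed $A_p$ weight. It satisfies $\int_Q\omega\dd\x\le c$,
and $\omega\le1$ on $\eps Q$. Since $Q\pm\h$ does not meet $\eps Q$, we
have
\[
|f|+|d_\h f|+|d_{-\h}f|\le c\,(\chi_{\eps Q}+\eps^n)\qquad\text{on }Q.
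\]
Moreover, $|\nabla\bv(\cdot+\h)|\le2|d_\h\nabla\bv|+|\nabla\bv|$. Hence
\eqref{eq:grad} and \eqref{eq:printed} imply
\[
\int_{Q+\h}\frac{|\nabla\bv(\y)|^p}{|\y|}\dd\y
=\int_Q|\nabla\bv(\x+\h)|^p\omega(\x)\dd\x\le c\,\eps^n .
\]
The $2n$ cubes $Q+\h$ cover $Z:=2\eps Q\setminus\eps Q$ up to a null
set, and $|\y|\le c\eps$ on $Z$. Thus
$\int_Z|\nabla\bv|^p\dd\x\le c\eps^{n+1}$, and the H\"older inequality
gives $\int_Z|\nabla\bv|\dd\x\le c\eps^{n+1/p}$.

On the other hand, fix $\zeta_1\in\Coi(2Q)$ with
$\zeta_1(\x)=\frac12|\x|^2$ on $Q$, and put
$\zeta:=\eps^2\zeta_1(\cdot/\eps)$. The rows of
$\Delta\zeta\,\mathbf I-\nabla^2\zeta$ are solenoidal, so
\[
\int_{2\eps Q}\nabla\bv\cdot(\Delta\zeta\,\mathbf I-\nabla^2\zeta)\dd\x=0 .
\]
This tensor field is bounded independently of $\eps$ and equals
$(n-1)\mathbf I$ on $\eps Q$. Consequently,
\[
\eps^n(1-c\eps^n)\le\int_{\eps Q}f\dd\x=\int_{\eps Q}\divo\bv\dd\x
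\le c\int_Z|\nabla\bv|\dd\x\le c\,\eps^{n+1/p},
\]
which is false for small $\eps$.
\end{proof}

\section{Interior regularity}\label{sec:reg}

Let $W^{1,p}_{0,\divo}(\Omega)$ be the space of solenoidal fields in
$W^{1,p}_0(\Omega)$. The weak solution of \eqref{eq:system} is the
field $\bu\in W^{1,p}_{0,\divo}(\Omega)$ with
\begin{equation}\label{eq:weak}
\int_\Omega\bS(\bD\bu)\cdot\bD\bw\dd\x=\int_\Omega\f\cdot\bw\dd\x
\qquad\text{for all }\bw\in W^{1,p}_{0,\divo}(\Omega).
\end{equation}

\begin{thm}\label{thm:reg}
Let $\bS$ have a $(p,\delta)$-structure with $1<p\le2$ and
$\delta\ge0$, let $\f\in L^{\varphi^*}(\Omega)$, and let $\bu$ be the
weak solution. Suppose that $Q\subset\Omega$ is a cube and that
$\xi\in\Coi(\Omega)$ satisfies
$\chi_{\frac12Q}\le\xi\le\chi_{\frac34Q}$. Then
$\bF(\bD\bu)\in W^{1,2}(\frac12Q)$ and
\[
\int_{\frac12Q}|\nabla\bF(\bD\bu)|^2\dd\x
\le c\int_Q\varphi^*(|\f|)+\varphi(|\nabla\bu|)\dd\x ,
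\]
where $c$ depends only on $n$, the characteristics of $\bS$ and
$\|\xi\|_{2,\infty}$.
\end{thm}

The proof rests on a pair of radial kernels. Let $\sigma$ be the area
of the unit sphere. For $0<|\z|<1$ put
\[
m(\z):=\frac{|\z|^{1-n}}{\sigma},\qquad
K(\z):=\frac1\sigma\int_{|\z|}^1(1-r)\,r^{1-n}\dd r,
\]
and let both functions vanish for $|\z|\ge1$. For a kernel $k$ and
$h>0$ we write $k_h:=h^{-n}k(\cdot/h)$.

\begin{lem}\label{lem:K}
We have $\int m_h\dd\x=1$, $K_h\in W^{1,1}(\R^n)$, $0\le K_h\le m_h$ and
$|\nabla K_h|\le m_h/h$. For $g\in L^p(\R^n)$,
\begin{equation}\label{eq:lap}
-\Delta(K_h*g)=h^{-2}(g-m_h*g).
\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $h=1$. The first assertions follow from the
definitions and from $\nabla K(\z)=-(1-|\z|)\,m(\z)\,\z/|\z|$. For
$\zeta\in\Coi(\R^n)$, polar coordinates and an integration by parts in
$r$ give
\[
\int_{\R^n}\nabla K\cdot\nabla\zeta\dd\z
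=-\frac1\sigma\int_{|\be|=1}\int_0^1(1-r)\,\partial_r[\zeta(r\be)]\dd r\dd\be
=\zeta(\mathbf0)-\int_{\R^n}m\,\zeta\dd\z .
\]
This implies \eqref{eq:lap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $0<h<\ell(Q)/8$, so that balls of radius $h$ centered in $\supp\xi$
lie in $Q$. Put $\bU:=K_h*\bu\in W^{2,p}(\R^n)$ and
$A_{ij}:=\partial_iU_j-\partial_jU_i$. Since $\divo\bU=0$, we have
$\sum_j\partial_jA_{ij}=-\Delta U_i$. We define $\bw$ by
\begin{equation}\label{eq:w}
w_i:=\sum_j\partial_j(\xi^2A_{ij})
=-\xi^2\Delta U_i+\sum_jA_{ij}\,\partial_j(\xi^2).
\end{equation}
By \eqref{eq:lap}, $\Delta\bU\in W^{1,p}(\R^n)$. Hence
$\bw\in W^{1,p}_0(\Omega)$, and $\divo\bw=0$ because $A_{ij}=-A_{ji}$.
Thus $\bw$ is admissible in \eqref{eq:weak}. Moreover,
\begin{equation}\label{eq:Dw}
\bD\bw=\xi^2h^{-2}(\bD\bu-m_h*\bD\bu)+\mathbf R,\qquad
|\mathbf R|+|\bw|\le c\,\big(\xi|\nabla^2\bU|+|\nabla\bU|\big),
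\end{equation}
where $\mathbf R$ and $\bw$ vanish outside $\supp\xi$.

For $(\x,\y)\in Q\times Q$ we write $\bP:=\bD\bu(\x)$,
$\bP':=\bD\bu(\y)$ and
\begin{gather*}
t:=\xi(\x)\frac{|\bP-\bP'|}{h},\qquad
N:=|\nabla\bu(\x)|+|\nabla\bu(\y)|,\\
G:=\xi^2(\x)\frac{(\bS(\bP)-\bS(\bP'))\cdot(\bP-\bP')}{h^2}\ge0 .
\end{gather*}
The measure $\mathrm d\mu:=m_h(\x-\y)\dd\x\dd\y$ on $Q\times Q$ is
symmetric, and its marginals are bounded by the Lebesgue measure. Since
$\bD\bu\in L^p$ and $\bS(\bD\bu)\in L^{p'}$, we have
$\int G\dd\mu<\infty$. We shall bound this integral independently of
$h$.

We start with the error terms in \eqref{eq:Dw}. The identity
\[
\partial_j\partial_kU_i
=\partial_j(\bD\bU)_{ik}+\partial_k(\bD\bU)_{ij}-\partial_i(\bD\bU)_{jk}
\]
shows that $|\nabla^2\bU|\le c|\nabla\bD\bU|$. As $\nabla K_h$ has
integral zero, we have for a.e.\ $\x\in\supp\xi$
\[
\partial_j\bD\bU(\x)=\int_Q\partial_jK_h(\x-\y)\,(\bP'-\bP)\dd\y .
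\]
Together with $\nabla\bU=K_h*\nabla\bu$ and Lemma~\ref{lem:K}, this
yields
\begin{equation}\label{eq:err}
|\mathbf R(\x)|+|\bw(\x)|\le c\int_Q(t+N)\,m_h(\x-\y)\dd\y .
\end{equation}

The first term of $\bD\bw$ contributes to the left-hand side of
\eqref{eq:weak} the quantity
\[
I:=h^{-2}\int\xi^2(\x)\,\bS(\bP)\cdot(\bP-\bP')\dd\mu .
\]
Interchanging $\x$ and $\y$ and adding the two expressions, we get
\[
2I=\int G\dd\mu
+h^{-2}\int\big(\xi^2(\x)-\xi^2(\y)\big)\,\bS(\bP')\cdot(\bP-\bP')\dd\mu .
\]
For $|\x-\y|\le h$ we have $|\xi^2(\x)-\xi^2(\y)|\le ch(\xi(\x)+h)$.
Also $|\bP|+|\bP'|\le N$, so
$|\bS(\bP)|+|\bS(\bP')|\le c\varphi'(N)$. The last term is therefore
bounded in modulus by $c\int\varphi'(N)(t+N)\dd\mu$. From
\eqref{eq:weak}, \eqref{eq:err} and \eqref{eq:phi} we conclude that,
for every $\eps>0$,
\begin{equation}\label{eq:main}
\begin{aligned}
\int G\dd\mu&\le c\int\big(\varphi'(N)+|\f(\x)|\big)(t+N)\dd\mu\\
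&\le\eps\int\varphi(t+N)\dd\mu
+c_\eps\int\varphi(N)+\varphi^*(|\f(\x)|)\dd\mu .
\end{aligned}
\end{equation}

If $t\le N$, then $\varphi(t+N)\le4\varphi(N)$. If $t>N$, then
\eqref{eq:phi}, $p\le2$ and \eqref{eq:S} give
\[
\varphi(t+N)\le4(\delta+t)^{p-2}t^2
\le4(\delta+|\bP|+|\bP'|)^{p-2}t^2\le c\,G .
\]
In both cases $\varphi(t+N)\le cG+4\varphi(N)$. For small $\eps$ the
term with $G$ on the right-hand side of \eqref{eq:main} can thus be
absorbed. Since
$\varphi(N)\le2\varphi(|\nabla\bu(\x)|)+2\varphi(|\nabla\bu(\y)|)$, we
arrive at
\begin{equation}\label{eq:G}
\int G\dd\mu\le c\int_Q\varphi^*(|\f|)+\varphi(|\nabla\bu|)\dd\x .
\end{equation}

It remains to let $h\to0$. Put $\bV:=\bF(\bD\bu)\in L^2(\R^n)$, and let
$\beta$ be a standard mollifier supported in the unit ball. Then
$\nabla\beta_h$ has integral zero and $|\nabla\beta_h|\le c\,m_h/h$.
For a.e.\ $\x\in\frac12Q$ we have $\xi(\x)=1$, so the Jensen inequality
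and \eqref{eq:S} give
\[
|\nabla(\beta_h*\bV)(\x)|^2
\le c\int_Q\frac{|\bV(\x)-\bV(\y)|^2}{h^2}\,m_h(\x-\y)\dd\y
\le c\int_QG\,m_h(\x-\y)\dd\y .
\]
Hence $\int_{\frac12Q}|\nabla(\beta_h*\bV)|^2\dd\x\le c\int G\dd\mu$.
As $\beta_h*\bV\to\bV$ in $L^2$, the assertion follows from
\eqref{eq:G} and weak lower semicontinuity.
\end{proof}

\end{document}
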